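\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Cut}{\mathbf{Cut}}
\newcommand{\nmext}{\mathbf{2NMExt}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\title{Extractors: A Short Cut to Non-Malleability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-source non-malleable extractor turns two independent weak sources into a string that looks uniform even to someone who sees the output on tampered sources. Aggarwal, Chung and Obremski constructed one with negligible error for one source of entropy rate above $4/5$ and another of polylogarithmic min-entropy.

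Their proof imports non-malleability from an intricate extractor of Li (CCC 2019). Later improvements also rest on substantial machinery.

We give a short proof of their theorem that uses no extractor, condenser or correlation breaker as a black box. We read two strings as polynomials and evaluate each in turn at the value just produced by the other. The first three values decide which of the later ones are cut in half. One induction shows that this is non-malleable. For an $n$-bit source of rate $4/5+\gamma$ and a source of min-entropy $k$, where $C\log n\le k\le n$, we extract $\Omega(k)$ bits with error $2^{-\Omega(\sqrt k)}$, and the extractor is strong in both sources.
\end{abstract}

\section{Introduction}

\paragraph{Two-source extractors.}
Chor and Goldreich~\cite{CG88} proved that the inner product extracts from two independent sources of entropy rate above $1/2$. Raz~\cite{Raz05} showed that only one of the sources needs such a rate, while logarithmic min-entropy suffices for the other. Both proofs are short moment computations.

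\paragraph{Non-malleable two-source extractors.}
Following the seeded notion of Dodis and Wichs~\cite{DW09}, Cheraghchi and Guruswami~\cite{CG17} asked for extractors that withstand tampering with both sources. In the strong form, the requirement is
\[
\nmext(X,Y),\ \nmext(f(X),g(Y)),\ Y\ \approx_\eps\ U_m,\ \nmext(f(X),g(Y)),\ Y
\]
whenever $f$ or $g$ has no fixed point, and likewise with $X$ revealed in place of $Y$. The first construction is due to Chattopadhyay, Goyal and Li~\cite{CGL16}. It computes a short advice string that tampering is likely to change. It then spends each advice bit on a ``flip-flop'' gadget of Cohen~\cite{Coh15}, which is itself made of several seeded extractors. This construction and its refinement in~\cite{Li19} need two sources of nearly full entropy.

\paragraph{State-of-the-art constructions.}
Aggarwal, Chung and Obremski~\cite{ACO21} lowered the requirement to rate $4/5+\gamma$ for one source and polylogarithmic min-entropy $k$ for the other. They extract $\Omega(k)$ bits with error $2^{-\Omega(k^c)}$, where $c<1/2$. Their proof applies a compiler twice. Its inputs are the non-malleable extractor of~\cite{Li19}, a modified Trevisan extractor~\cite{RRV99}, and Raz's extractor. Goyal, Srinivasan and Zhu~\cite{GSZ21} obtained a related result for a weaker notion.

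Li~\cite{Li23} improved the rate to $2/3+\gamma$ and the error to $2^{-\Omega(k)}$, using new condensers together with correlation breakers. Li and Zhong~\cite{LZ24} handle two sources of polylogarithmic entropy, with polynomially small error. Most recently, approximate duality has given low-error two-source extractors for entropy $n^{1-\Omega(1)}$~\cite{DG26}, and non-malleable ones for every constant rate~\cite{Li26}. These two results do not allow a source of polylogarithmic entropy. See Table~\ref{table:main}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Citation & Left entropy $k$ & Right entropy & Error\\\hline
\cite{CGL16} & $n-n^{\Omega(1)}$ & $n-n^{\Omega(1)}$ & $2^{-n^{\Omega(1)}}$\\\hline
\cite{Li19} & $(1-\gamma_0)n$ & $(1-\gamma_0)n$ & $2^{-\Omega(n\log\log n/\log n)}$\\\hline
\cite{ACO21} & $\mathrm{polylog}(n)$ & $(4/5+\gamma)n$ & $2^{-\Omega(k^c)}$, $c<1/2$\\\hline
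\cite{Li23} & $\ge C\log n$ & $(2/3+\gamma)n$ & $2^{-\Omega(k)}$\\\hline
\cite{LZ24} & $\mathrm{polylog}(n)$ & $\mathrm{polylog}(n)$ & $n^{-\Omega(1)}$\\\hline
\cite{Li26} & $\gamma n$ & $\gamma n$ & $2^{-\Omega(n)}$\\\hline
This work & $\ge C\log n$ & $(4/5+\gamma)n$ & $2^{-\Omega(\sqrt k)}$\\\hline
\end{tabular}
\caption{Two-source non-malleable extractors for $n$-bit sources. The constant $\gamma>0$ is arbitrarily small, and $\gamma_0>0$ is one particular small constant.}
\label{table:main}
\end{table}

The results of~\cite{CG88,Raz05} can be proved from first principles in a lecture. We ask for the same here.

\begin{question}
Does the theorem of~\cite{ACO21} have a short proof from first principles?
\end{question}

\paragraph{Our Contributions and Roadmap of the Paper.}
We give such a proof. Its tools are polynomial interpolation, Jensen's inequality and basic Fourier analysis. The result, Theorem~\ref{thm:main}, has slightly better entropy and error than~\cite{ACO21} obtain. (Remark~\ref{rem:compare} discusses one inequality in their formal statement that needs correcting.) We do not aim for the stronger parameters of~\cite{Li23}.
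\begin{itemize}
\item Section~\ref{sec:overview} explains the ideas and their origins, and Section~\ref{sec:prelims} proves three standard facts.
\item Section~\ref{sec:cut} builds a non-malleable extractor for high-entropy strings out of polynomial evaluation. This is the new part. It replaces both~\cite{Li19} and the seeded extractors behind it.
\item Section~\ref{sec:hash} gives a formula for Raz's function. One computation bounds both its entropy and its collision probability.
\item Section~\ref{sec:main} combines the two.
\end{itemize}

\section{Technical overview}\label{sec:overview}

\subsection{Non-Malleability by Cutting}
Alice holds a polynomial $A$ over $\F_{2^w}$ and a tampered version $A'$. Bob independently holds $B$ and $B'$. If $A$ has entropy rate $7/8$, and Bob's point $s$ is hard to guess in $2^{w/4}$ attempts, then $A(s)$ is hard to guess in $2^{3w/4}$ attempts, even for Bob. So in the chain
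\[
s_0,\qquad s_1=A(s_0),\qquad s_2=B(s_1),\qquad s_3=A(s_2),\qquad\dots
\]
every step has a factor $2^{w/2}$ to spare. We can spend it in either of two ways. We can erase half of $s_i$, or we can keep $s_i$ whole and give the guesser any $w/2$ bits.

Suppose that at some step $j$ the real chain keeps its value while the tampered chain cuts its value in half. Then $s_j$ is hard to guess even given $s_j'$. From there on, the players can announce the tampered chain ahead of the real one, and the real one stays hard to guess. At the end the tampered output is public and the real output is still uniform.

To force such a step, we cut according to the bits of $\alpha=s_0\circ s_1\circ s_2$, followed by their complements. Distinct polynomials rarely agree, so tampering almost always changes $\alpha$. There are $O(w)$ steps of $w$ bits each, so inputs of $O(w^2)$ bits suffice. This explains the square root in the error.

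\paragraph{Origins.}
Passing a seed back and forth is the alternating extraction of Dziembowski and Pietrzak~\cite{DP07}, first used against tampering in~\cite{DW09}. The plan of computing advice, gaining independence where the advice differs, and then preserving it, is that of~\cite{CGL16,Coh15}. These are the closest earlier constructions. Letting a tag determine message lengths echoes the two-slot technique of Pass and Rosen for non-malleable protocols~\cite{Pas04,PR05}. The guessing bound is a list-recovery property of Reed--Solomon codes, proved by the usual moment method. What is new, as far as we know, is that one chain of truncated evaluations does the work of the advice generator, the seeded extractors and the flip-flops.

\subsection{Lowering the Entropy Requirement}
Here we follow the idea of~\cite{ACO21}. We hash $X$ to a nearly uniform string $A$, with a prefix of $Y$ as the seed. We then hash $Y$ to a nearly uniform string $B$, with a prefix of $A$ as the seed. Collision resistance ensures that changing $(X,Y)$ changes $(A,B)$. Announcing the real and tampered seeds restores independence.

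If $Y$ lacks $D$ bits of entropy, the first seed needs slightly more than $2D$ bits. Announcing two such seeds leaves $Y$ with about $n-5D$ bits, which gives the threshold $4/5$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Strings, Statistical Distance and Min-entropy}
Logarithms are in base $2$. We write $\circ$ for concatenation and $[z]_m$ for the first $m$ bits of $z$. We identify $\bit^u$ with $\F_{2^u}$ by an $\F_2$-linear bijection. This field can be constructed deterministically in time polynomial in $u$~\cite{Sho90}.

The variable $U_m$ is uniform on $\bit^m$ and independent of everything else. The statistical distance between $(Z,T)$ and $(U_m,T)$ is written $\Delta(Z;U_m\mid T)$. It is the average distance of $Z$ from uniform once $T$ is fixed, and it cannot decrease when variables are added to $T$.

The \emph{min-entropy} of $Z$ is $H_\infty(Z)=-\log\max_z\Pr[Z=z]$. An \emph{$(n,k)$-source} is an $n$-bit variable of min-entropy at least $k$. The \emph{deficiency} of an $n$-bit variable, and its conditional version, are
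\[
D(Z)=n-H_\infty(Z),\qquad D(Z\mid T)=\log\bE_{\tau\leftarrow T}\,2^{D(Z\mid T=\tau)}.
\]
Taking a prefix does not increase deficiency. By Markov's inequality,
\begin{equation}\label{eq:markov}
\Pr_{\tau\leftarrow T}\big[D(Z\mid T=\tau)>D(Z\mid T)+s\big]\le2^{-s}.
\end{equation}

\begin{lemma}\label{lem:transcript}
Let Alice and Bob hold independent inputs $X$ and $Y$, and let $T$ be the transcript of a deterministic protocol between them. Then $X$ and $Y$ are independent given $T$. If Alice always sends at most $a$ bits, then $D(A\mid T)\le D(A)+a$ for every function $A$ of $X$. The same holds for Bob.
\end{lemma}
\begin{proof}
The inputs that produce a transcript $\tau$ form a rectangle $\mathcal X_\tau\times\mathcal Y_\tau$, which gives independence. Each $y$ lies in at most $2^a$ of the sets $\mathcal Y_\tau$, so
\[
\sum_\tau\max_v\Pr[A=v,\ T=\tau]\le2^{-H_\infty(A)}\sum_\tau\Pr[Y\in\mathcal Y_\tau]\le2^{a-H_\infty(A)}.\qedhere
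\]
\end{proof}

\begin{definition}[Guessing with a List]
$G_k(S\mid T)$ is the maximum of $\Pr[S\in L(T)]$ over all functions $L$ whose values are sets of size at most $2^k$.
\end{definition}

\begin{lemma}\label{lem:lists}
Let $S$ have $u$ bits and let $k\le u$ be a positive integer.
\begin{enumerate}
\item $G_k(S\mid T)\le2^{k-u+D(S\mid T)}$.
\item Given $T=\tau$, the variable $S$ is $\delta_\tau$-close to a $(u,k)$-source, where $\bE_\tau\,\delta_\tau\le G_k(S\mid T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is a union bound. For the second, fewer than $2^k$ values have conditional probability above $2^{-k}$, so they form an admissible list. Move their excess mass to the lighter values.
\end{proof}

\subsection{Extractors}
\begin{definition}[Strong Two-Source Non-malleable Extractor]
A function $E:\bit^{n_x}\times\bit^{n_y}\to\bit^m$ is a \emph{strong non-malleable extractor} $[(n_x,k_x),(n_y,k_y)\mapsto m\sim\eps]$ if
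\[
\Delta\big(E(X,Y);U_m\mid E(f(X),g(Y)),\,W\big)\le\eps\qquad\text{for both }W=X\text{ and }W=Y.
\]
This must hold for every $(n_x,k_x)$-source $X$, every independent $(n_y,k_y)$-source $Y$, and all length-preserving functions $f,g$ of which at least one has no fixed point.
\end{definition}

The next lemma is the extractor of~\cite{CG88}, in the multi-bit form of~\cite{DEOR04}.

\begin{lemma}\label{lem:product}
Let $N=16m$. Let $Z,B\in\F_{2^N}$ be independent given $T$, with $G_{3N/4}(Z\mid T)\le\delta$ and $G_{3N/4}(B\mid T)\le\delta$. Then
$\Delta([Z\cdot B]_m;U_m\mid T,B)\le4\delta+2^{-N/8}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lists}, at a total cost of $4\delta$ we may fix $T$ and assume that $Z$ and $B$ have min-entropy at least $3N/4$. For nonzero $c\in\bit^m$, the matrix with entries $(-1)^{\langle c,[zb]_m\rangle}$ has orthogonal rows. Hence $\beta_c(b)=\bE_Z(-1)^{\langle c,[Zb]_m\rangle}$ satisfies
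\[
\bE\,\beta_c(B)^2\le2^{-3N/4}\sum_b\beta_c(b)^2=2^{N/4}\sum_z\Pr[Z=z]^2\le2^{-N/2}.
\]
By Cauchy--Schwarz and Parseval, $[Zb]_m$ is within $(\sum_{c\ne0}\beta_c(b)^2)^{1/2}$ of uniform. The average of this over $B$ is at most $2^{m/2-N/4}\le2^{-N/8}$.
\end{proof}

\section{A Non-Malleable Extractor From Polynomial Evaluation}\label{sec:cut}

\subsection{Evaluations Are Hard to Guess}
For a string $p=p_0\circ\dots\circ p_{t-1}$ made of $u$-bit blocks, and a string $s$ of at most $u$ bits, let
\[
\ev_u(p,s)=p_0+p_1s+\dots+p_{t-1}s^{t-1}\in\F_{2^u},
\]
where $s$ is padded with zeros to length $u$.

\begin{lemma}\label{lem:eval}
Let $w\le u$ be multiples of $4$, and let $X,Y$ be independent given $T$. Let $P\in\bit^{tu}$ be a function of $X$ with $D(P\mid T)\le tu/8$, and let $S\in\bit^w$ be a function of $(Y,T)$. Then
\[
G_{3u/4}\big(\ev_u(P,S)\mid T,Y\big)\le G_{w/4}(S\mid T)+t2^{-w/4}+2^{-u/8}.
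\]
\end{lemma}
\begin{proof}
Fix $T=\tau$ and put $D_\tau=D(P\mid T=\tau)$. Let $L_s$ consist of the $2^{3u/4}$ most likely values of $\ev_u(P,s)$. Since $P$ is independent of $Y$, the best list given $Y$ is $L_S$. So we must bound $\Pr[\ev_u(P,S)\in L_S]$. At the cost $\delta_\tau$ from Lemma~\ref{lem:lists}, assume that $H_\infty(S)\ge w/4$. Put $z(p)=\Pr_S[\ev_u(p,S)\in L_S]$.

Draw independent copies $S_1,\dots,S_t$ of $S$. Let $\mathcal E$ be the event that they are distinct and that $\ev_u(P,S_i)\in L_{S_i}$ for all $i$. Given $P=p$ and the earlier copies, each $S_i$ is new and meets its condition with probability at least $z(p)-t2^{-w/4}$. On the other hand, for any $t$ distinct points, exactly $2^{3tu/4}$ polynomials meet all the conditions, by interpolation. Each has probability at most $2^{D_\tau-tu}$. Therefore
\[
\bE\big[\max\{z(P)-t2^{-w/4},\,0\}^t\big]\le\Pr[\mathcal E]\le2^{D_\tau-tu/4}.
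\]
Jensen's inequality gives $\bE\,z(P)\le t2^{-w/4}+2^{D_\tau/t-u/4}$. Now average over $\tau$, using $\bE\,2^{D_\tau/t}\le(\bE\,2^{D_\tau})^{1/t}\le2^{u/8}$.
\end{proof}

\subsection{The Construction}
Let $w$ be a multiple of $4$, large enough that $2^{14}w\le2^{w/8}$. Set
\[
m=8w^2,\qquad N=16m,\qquad M=128N=2^{14}w^2,\qquad\ell=6w+2.
\]
For $a\in\bit^M$ and $b\in\bit^N$, compute $\Cut(a,b)\in\bit^m$ as follows.
\begin{enumerate}
\item Let $s_0=[b]_w$, $\ s_1=e_1=\ev_w(a,s_0)$ and $s_2=e_2=\ev_w(b,s_1)$.
\item Let $\alpha=s_0\circ s_1\circ s_2$. Let $c_3,\dots,c_\ell$ be the $3w$ bits of $\alpha$ followed by their $3w$ complements.
\item For $i=3,\dots,\ell$, let
\[
e_i=\begin{cases}\ev_w(a,s_{i-1})&\text{if $i$ is odd,}\\ \ev_w(b,s_{i-1})&\text{if $i$ is even,}\end{cases}
\qquad\quad
s_i=\begin{cases}e_i&\text{if }c_i=1,\\ {[e_i]_{w/2}}\circ0^{w/2}&\text{if }c_i=0.\end{cases}
\]
\item Let $s_{\ell+1}=\ev_N(a,s_\ell)$. Output $[s_{\ell+1}\cdot b]_m$, where the product is in $\F_{2^N}$.
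\end{enumerate}

\begin{theorem}\label{thm:cut}
Let $X,Y$ be independent. Let $A,A'\in\bit^M$ be functions of $X$, and let $B,B'\in\bit^N$ be functions of $Y$. If $D(A)\le14N$ and $D(B)\le w/2$, then for both $W=X$ and $W=Y$,
\[
\Delta\big(\Cut(A,B);U_m\mid\Cut(A',B'),\,W\big)\le2\Pr[(A,B)=(A',B')]+O(w2^{-w/8}).
\]
\end{theorem}
\begin{proof}
Unprimed symbols refer to the run on $(A,B)$, and primed symbols to the run on $(A',B')$. We alter the second run in one case: if $\alpha'=\alpha$, it uses the bits $c_i'=1-c_i$. Call its output $R'$. Then $R'=\Cut(A',B')$ whenever $\alpha\ne\alpha'$. Moreover, there is now always an index $j\ge3$ with $c_j=1$ and $c_j'=0$. Take the least one. It is determined by $\alpha$ and $\alpha'$.

\paragraph{The protocol.}
Alice holds $X$ and Bob holds $Y$. They announce the following values, from left to right:
\[
(s_0,s_0'),\ \dots,\ (s_{j-1},s_{j-1}'),\quad s_j',\quad(s_{j+1}',s_j),\ (s_{j+2}',s_{j+1}),\ \dots,\ (s_{\ell+1}',s_\ell),\quad R'.
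\]
Alice announces the values with odd index. Bob announces those with even index, and $R'$. The first six messages determine $j$ and all the bits $c_i,c_i'$. Thus each message is a function of the earlier messages and its sender's input.

Apart from $s_{\ell+1}'$ and $R'$, each player sends at most $(6w+4)w\le7w^2$ bits. By Lemma~\ref{lem:transcript}, the transcript $T$ at any stage leaves $X$ and $Y$ independent, and
\begin{equation}\label{eq:def}
D(A\mid T)\le14N+7w^2+N\le M/8,\qquad D(B\mid T)\le w/2+7w^2+m\le N/8.
\end{equation}

Let $T_i$ be the transcript just before $s_i$ is announced, and let $W_i$ be the input of the player who announces it. Put
\[
p_i=G_{w/4}(s_i\mid T_i),\qquad\eta=2\cdot2^{-w/8}.
\]
All our polynomials have at most $M/w\le2^{w/8}$ coefficients. So~\eqref{eq:def} and Lemma~\ref{lem:eval}, with the roles of $X$ and $Y$ exchanged for even $i$, give
\begin{align}
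G_{3w/4}(e_i\mid T_{i-1},W_{i-1})&\le p_{i-1}+\eta\qquad(1\le i\le\ell),\label{eq:step}\\
G_{3N/4}(s_{\ell+1}\mid T_\ell,Y)&\le p_\ell+\eta.\label{eq:last}
\end{align}

\begin{claim}\label{clm:chain}
$p_i\le(i+1)\eta$ for $0\le i\le\ell$.
\end{claim}
\begin{proof}
Since $T_0$ is empty and $D(s_0)\le w/2$, we have $p_0\le2^{-w/4}\le\eta$. Let $i\ge1$. The messages that extend $T_{i-1}$ to $T_i$ are
\[
s_{i-1},\,s_{i-1}'\ \text{ if }i<j,\qquad\quad
s_{j-1},\,s_{j-1}',\,s_j',\,s_{j+1}'\ \text{ if }i=j,\qquad\quad
s_{i-1},\,s_{i+1}'\ \text{ if }i>j.
\]
The holder of $W_{i-1}$ sends all of these except $s_j'$.

Take any list $L(T_i)$ of $2^{w/4}$ candidates for $s_i$, and consider a guesser who knows $(T_{i-1},W_{i-1})$. She can tell which case holds: for $i\le2$ it is the first, and for $i\ge3$ she can compute $\alpha$ and $\alpha'$.
\begin{itemize}
\item If $i\ne j$, she computes $T_i$. She then lists every string whose first half agrees with that of a member of $L(T_i)$.
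\item If $i=j$, then $e_i=s_i$, and $s_j'$ has only $2^{w/2}$ possible values. She computes $T_i$ for each of them and takes the union of the lists $L(T_i)$.
\end{itemize}
Her list has size at most $2^{3w/4}$, and it contains $e_i$ whenever $s_i\in L(T_i)$. By~\eqref{eq:step}, $p_i\le p_{i-1}+\eta$.
\end{proof}

\begin{claim}\label{clm:advice}
$\Pr[\alpha=\alpha']\le\Pr[(A,B)=(A',B')]+3\eta$.
\end{claim}
\begin{proof}
If $\alpha=\alpha'$, then $\ev_w(A-A',s_0)=0$ and $\ev_w(B-B',e_1)=0$. When $A\ne A'$, this puts $s_0$ in a set of at most $2^{w/8}$ roots determined by $X$. As $X$ is independent of $s_0$, that event has probability at most $p_0\le\eta$. When $B\ne B'$, it puts $e_1$ in such a set determined by $Y$. By~\eqref{eq:step} with $i=1$, that event has probability at most $2\eta$.
\end{proof}

\paragraph{Left and right strongness.}
Let $T=(T_\ell,s_\ell,R')$ be the complete transcript, and let $Z=s_{\ell+1}$. Since $T$ is a function of $(T_\ell,Y)$, Claim~\ref{clm:chain} and~\eqref{eq:last} give $G_{3N/4}(Z\mid T)\le(\ell+2)\eta$. Lemma~\ref{lem:lists} and~\eqref{eq:def} give $G_{3N/4}(B\mid T)\le2^{-N/8}$.

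Given $T$, the variable $Z$ is a function of $X$, the variable $B$ is a function of $Y$, and $X$ and $Y$ are independent. So Lemma~\ref{lem:product} yields
\[
\Delta([ZB]_m;U_m\mid T,Y)=\Delta([ZB]_m;U_m\mid T,B)=O(w\eta).
\]
Exchanging $Z$ and $B$ gives the same bound with $X$ in place of $Y$. Finally, $T$ contains $R'$, and replacing $R'$ by $\Cut(A',B')$ changes the distance by at most $2\Pr[\alpha=\alpha']$. Claim~\ref{clm:advice} completes the proof.
\end{proof}

\section{Entropy and Collision Resistance of a Hash Function}\label{sec:hash}

We use Raz's construction~\cite{Raz05}, with a small-bias generator in the style of~\cite{AGHP92} written out. The moment method below is Raz's. Cohen, Raz and Segev~\cite{CRS14} extended it to a tampered input, and~\cite{ACO21} used it to prove collision resistance.

Fix positive integers $n,r,t,d$ with $t$ even and $d\le r$. Read $x\in\bit^n$ as a polynomial $x(\xi)\in\F_2[\xi]$ of degree less than $n$. For $y_1,y_2\in\F_{2^r}$, define
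\[
\phi_x(\xi)=\sum_{j=0}^{2t-1}\xi^{2tnj}\,x(\xi)^j,\qquad\quad h(x,\,y_1\circ y_2)=[\,y_2\cdot\phi_x(y_1)\,]_d.
\]
For any $q$ distinct strings with $1\le q\le2t$, the sum $\phi_{x_1}+\dots+\phi_{x_q}$ is a nonzero polynomial of degree less than $4t^2n$. Indeed, different values of $j$ occupy disjoint ranges of exponents. So a zero sum would force $\sum_ix_i(\xi)^j=0$ for all $j<2t$, and the Vandermonde determinant rules this out.

\begin{lemma}\label{lem:hash}
Let $X$ be an $(n,k)$-source, and let $S\in\bit^{2r}$ be independent of $X$ with $D(S)\le\lambda$. Suppose that
\begin{equation}\label{eq:hash}
r\ge\lambda+t(d+1)+\log(4t^2n)\qquad\text{and}\qquad k/2\ge\lambda/t+d+1+\log(2t).
\end{equation}
Then $D(h(X,S)\mid S)\le1$, and for every $f:\bit^n\to\bit^n$,
\[
\Pr\big[f(X)\ne X\text{ and }h(X,S)=h(f(X),S)\big]\le2^{1-d}.
\]
\end{lemma}
\begin{proof}
Changing $f$ at its fixed points only enlarges the event, so assume it has none. Let $\Psi(x,s)$ be either $h(x,s)$ or $h(x,s)+h(f(x),s)$. The two conclusions follow from the two cases of
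\begin{equation}\label{eq:both}
\bE_S\max_v\Pr_X[\Psi(X,S)=v]\le2^{1-d}.
\end{equation}

For nonzero $c\in\bit^d$, put $\beta_c(s)=\bE_X(-1)^{\langle c,\Psi(X,s)\rangle}$. Let $X_1,\dots,X_t$ be independent copies of $X$. As $t$ is even,
\[
\bE\,\beta_c(S)^t\le2^\lambda\,\bE\,\beta_c(U_{2r})^t=2^\lambda\,\bE_{X_1,\dots,X_t}\,\bE_{y_1,y_2}(-1)^{\langle c,\,[y_2\Phi(y_1)]_d\rangle}.
\]
Here $y_1,y_2$ are uniform, and $\Phi$ is the sum of $\phi_x$ over the list $X_1,\dots,X_t$, extended in the second case by $f(X_1),\dots,f(X_t)$. The inner expectation equals $\Pr[\Phi(y_1)=0]$. It is at most $4t^2n2^{-r}$, unless every string occurs in the list an even number of times.

In that exceptional event, every $i$ has a partner $\pi(i)\ne i$ with $X_i=X_{\pi(i)}$ or $X_i=f(X_{\pi(i)})$. There are at most $(2t)^t$ ways to choose the partners and the equations. Fix one. Expose first one variable on each cycle of $\pi$; there are at most $t/2$ cycles. Then expose every other variable after its partner. Each of these must take a value that is already determined, so the equations hold with probability at most $2^{-kt/2}$. By~\eqref{eq:hash},
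\[
\bE\,\beta_c(S)^t\le2^\lambda\big(4t^2n2^{-r}+(2t)^t2^{-kt/2}\big)\le2\cdot2^{-t(d+1)}\le2^{-td}.
\]
Hence $\bE|\beta_c(S)|\le2^{-d}$. Fourier inversion gives $\Pr_X[\Psi(X,s)=v]\le2^{-d}(1+\sum_{c\ne0}|\beta_c(s)|)$ for every $v$, and~\eqref{eq:both} follows.
\end{proof}

\section{A Two-Source Non-malleable Extractor for Low Entropy}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $0<\gamma<1/5$ there is a constant $C$ such that the following holds. Let $n_y\ge2$ and $k=\min\{k_x,n_y\}$, and suppose that
\begin{enumerate}
\item $k\ge C\log n_y$,
\item $k_y\ge(\frac45+\gamma)n_y+\log n_x$.
\end{enumerate}
Then there is a polynomial-time computable strong non-malleable extractor
\[
\nmext:[(n_x,k_x),(n_y,k_y)\mapsto m\sim\eps]\qquad\text{with}\quad m=\Omega(k)\quad\text{and}\quad\eps=2^{-\Omega(\sqrt k)}.
\]
The implied constants depend only on $\gamma$.
\end{theorem}
\begin{proof}
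Write $n=n_y$. Let $w$ be the largest multiple of $4$ with $2^{14}w^2\le\gamma k/16$, and take $m,N,M$ as in Section~\ref{sec:cut}. Then $w=\Theta(\sqrt k)$, $m=\Theta(k)$ and $M\le\gamma k/16$. By choosing $C$ large, we may assume that $n$ and $w$ are large and that $N\ge w+\log n$.

We use two instances of the hash function.
\begin{itemize}
\item $h_1$ acts on $n_x$-bit inputs, with $r_1=\lfloor n/5\rfloor$, $\ t_1=2\lceil n/k\rceil$ and $d_1=M$.
\item $h_2$ acts on $n$-bit inputs, with $r_2=3N$, $\ t_2=2$ and $d_2=N$.
\end{itemize}
The extractor is
\[
A=h_1(X,[Y]_{2r_1}),\qquad B=h_2(Y,[A]_{6N}),\qquad\nmext(X,Y)=\Cut(A,B).
\]
It takes polynomially many field operations. Let $A',B'$ be computed in the same way from $X'=f(X)$ and $Y'=g(Y)$.

\paragraph{The first hash.}
The seed $[Y]_{2r_1}$ has deficiency at most $\lambda=(1/5-\gamma)n-\log n_x$. Since $2n/k\le t_1\le4n/k$ and $M+1\le\gamma k/8$,
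\begin{align*}
\lambda+t_1(M+1)+\log(4t_1^2n_x)&\le(1/5-\gamma/2)n+\log(64n^2)\le r_1,\\
\lambda/t_1+M+1+\log(2t_1)&\le k/10+k/40+\log(8n)\le k/2.
\end{align*}
So Lemma~\ref{lem:hash} applies.

Bob announces $[Y]_{2r_1}$ and $[Y']_{2r_1}$, at most $4n/5$ bits in all. The deficiency of $A$ given this announcement is at most $1$, because $X$ is independent of $Y$. By Lemma~\ref{lem:transcript} and~\eqref{eq:markov}, except with probability $2\cdot2^{-w/4}$, conditioning on the announced values leaves
\[
D(A)\le w/4+1\qquad\text{and}\qquad H_\infty(Y)\ge\gamma n-w/4\ge4N.
\]
Call such an announcement \emph{good}, and fix one. Now $X$ and $Y$ are independent, and $A,A'$ are functions of $X$.

\paragraph{The second hash.}
Apply Lemma~\ref{lem:hash} to the source $Y$ and the seed $[A]_{6N}$, with $\lambda=w/4+1$. Conditions~\eqref{eq:hash} hold because
\[
3N\ge\lambda+2(N+1)+\log(16n)\qquad\text{and}\qquad2N\ge\lambda/2+N+3.
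\]
Alice announces $[A]_{6N}$ and $[A']_{6N}$. As before, except with probability $2\cdot2^{-w/4}$, conditioning on the announced values leaves
\[
D(B)\le w/4+1\le w/2\qquad\text{and}\qquad D(A)\le12N+w/2+1\le14N.
\]
The sources are still independent, and $B,B'$ are now functions of $Y$. So Theorem~\ref{thm:cut} applies.

\paragraph{Collisions.}
We always have $(X,Y)\ne(X',Y')$. Hence $(A,B)=(A',B')$ implies one of two events.
\begin{itemize}
\item $Y=Y'$, $X\ne X'$ and $h_1(X,[Y]_{2r_1})=h_1(X',[Y]_{2r_1})$. By Lemma~\ref{lem:hash}, this has probability at most $2^{1-M}$ before any conditioning.
\item $Y\ne Y'$ and $h_2(Y,[A]_{6N})=h_2(Y',[A]_{6N})$. By Lemma~\ref{lem:hash}, this has probability at most $2^{1-N}$ given any good announcement by Bob.
\end{itemize}
Averaging Theorem~\ref{thm:cut} over the two announcements, we obtain for both $W=X$ and $W=Y$ that
\begin{align*}
\Delta\big(\nmext(X,Y);U_m\mid\nmext(X',Y'),\,W\big)
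&\le4\cdot2^{-w/4}+2\big(2^{1-M}+2^{1-N}\big)+O(w2^{-w/8})\\
&=2^{-\Omega(\sqrt k)}.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:main} contains the result announced and proved in~\cite{ACO21}. Compared with their Theorem~4, our hypothesis on $k_y$ is weaker, the output length has the same order, and the exponent $c<1/2$ in the error becomes $1/2$.

Their abstract and table ask for polylogarithmic $k_x$. Their proof needs this, since it extracts from $X$ a Trevisan seed whose length has order at least $\log^2n_y$. Their formal statement, however, prints the condition $k_x\ge12\log(n_y-k_y)+15$. We claim neither that form of the condition nor the constant $12$.

In fact, no extractor meets the printed condition in general. Let $Y$ be uniform, and let $X$ be uniform on a set of size $K\le n_y/2$. Label each $y$ by the first bits of $E(x,y)$ over these $K$ values of $x$. All but at most $2^K$ strings $y$ share their label with some $g(y)\ne y$, and tampering by $g$ then preserves the first output bit. So $k_x\ge\log n_y-O(1)$ is necessary, however small $n_y-k_y$ is. Our first hypothesis is therefore optimal up to the value of $C$.
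\end{remark}

\end{document}
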